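\documentclass[12pt]{article}

\usepackage{amsmath,amsfonts,amssymb}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\def\hf{\tfrac12}
\def\eps{\varepsilon}
\def\CD{{\cal D}}
\def\CA{{\cal A}}
\def\CL{{\cal L}}
\def\tom{\tilde\omega}

\begin{document}

\title{Immirzi parameter and fields of arbitrary spin \\ with non-minimal coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\vspace{-1.5cm}

\begin{abstract}
For Dirac fermions the Immirzi parameter $\beta$ can be absorbed into the non-minimal couplings.
We determine how far this extends by coupling the Holst action to the general first order
Lagrangian bilinear in a complex multiplet of arbitrary spin. The absorption works for any number of
scalar and spin-$\frac12$ fields, and theirs are the only kinetic terms which do not source the tensor part of the torsion.
For a massive particle of any spin $s\ge 1$, described by the Proca, Rarita--Schwinger or Singh--Hagen Lagrangian,
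we find a term of the elastic amplitude which is proportional to $\beta/(\beta+i)$ and independent of the non-minimal couplings.
For these standard fields $\beta$ is therefore classically measurable, including its sign,
if and only if a spin higher than $\frac12$ is present.
\end{abstract}

\vspace{0.6cm}

Whether the Immirzi parameter $\beta$ \cite{imir} can be measured in classical gravity has been debated for twenty years.
It is introduced by the Holst action\footnote{Our signature is $(-+++)$, $\eps_{0123}=1$ and
$\star X^{IJ}=\frac12{\eps^{IJ}}_{KL}X^{KL}$, so that $\star^2=-1$. We write $X^\pm=\frac12(X\mp i\star X)$, so that $\star X^\pm=\pm iX^\pm$.
A dot denotes contraction of all indices. The parameter $b$ is real, and $b=0$ is the Einstein--Cartan theory.} \cite{Holst}
\be
S_G[e,\omega]=\frac{1}{16\pi G}\int d^4x\,e\,e_I^\mu e_J^\nu
\left(R^{IJ}_{\mu\nu}(\omega)-b\star R^{IJ}_{\mu\nu}(\omega)\right),
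\qquad b=\frac1\beta,
\label{holst}
\ee
and has no effect in vacuum. With minimally coupled Dirac fermions it enters a four-fermion interaction \cite{PR},
but this conclusion changes for other couplings \cite{FMT,Mercuri}. Alexandrov \cite{Alex} showed that, for the general non-minimal
coupling of a Dirac field, $\beta$ is removed from the effective action by a reparametrization of the coupling constants.
As Ka\'zmierczak stressed \cite{Kaz}, these couplings are hard to dismiss, since they arise by minimal substitution in flat Lagrangians
which differ by a divergence. A measurement of $\beta$ should thus be insensitive to them.

Later work added scalars coupled to the curvature \cite{SSTZ} and general terms quadratic in the torsion \cite{DTV,KSSZ}.
In these models matter sources only the vector and axial parts of the torsion. Higher spins are known to couple also to its tensor part,
which a test particle of spin $s$ feels with the strength $1-\frac1{2s}$ \cite{Seitz,Spinosa,HNS,HOP}.
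On the other hand, in supergravity the Holst term can be completed so that $\beta$ drops out again \cite{Kaul}.
To our knowledge, it has not been determined for which spins the result of \cite{Alex} holds.

In this letter we answer this question. Let $\Phi$ be a column of complex fields, carrying only Lorentz and internal indices,
in an arbitrary finite dimensional representation of $SL(2,\mathbb C)$ with generators $\Sigma^{IJ}$.
The general real action bilinear in $\Phi^\dagger$ and $\Phi$ with at most one derivative is
\be
S_M=\int d^4x\,e\left[\frac i2\Big(\Phi^\dagger(\Gamma^I+i\Delta^I)\CD_I\Phi
-(\CD_I\Phi)^\dagger(\Gamma^I-i\Delta^I)\Phi\Big)-\Phi^\dagger M\Phi\right],
\label{matter}
\ee
where $\CD_I=e_I^\mu(\partial_\mu+\hf\omega_{\mu JK}\Sigma^{JK})$. The matrices $\Gamma^I$, $\Delta^I$, $M$ are Hermitian and covariant,
\be
\Sigma^{IJ\dagger}\Gamma^K+\Gamma^K\Sigma^{IJ}=\eta^{IK}\Gamma^J-\eta^{JK}\Gamma^I,
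\qquad
\Sigma^{IJ\dagger}M+M\Sigma^{IJ}=0,
\label{cov}
\ee
with the same condition on $\Delta^I$ as on $\Gamma^I$. Second order Lagrangians are brought to this form by auxiliary fields.
One may also add terms which do not contain $\omega$, such as potentials and gauge interactions. They play no role below.

The matrices $\Gamma^I$ and $M$ define the free theory and will be kept fixed. The matrices $\Delta^I$ multiply a divergence in flat space.
They are the unknown non-minimal couplings, and for a Dirac field they contain the two parameters which absorb $\beta$ in \cite{Alex}.
We call $\beta$ {\it measurable} if two theories $(\beta,\Delta)$ and $(\beta',\Delta')$ can have the same tree amplitudes only when $\beta=\beta'$.

We begin by eliminating the spin-connection. Write $\omega=\tom(e)+C$ with $\tom$ torsion-free, and split the contorsion
$C_{KIJ}=e_K^\mu C_{\mu IJ}$ into irreducible parts,
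\be
C^{KIJ}=t^{KIJ}+\eta^{KI}v^J-\eta^{KJ}v^I+\eps^{KIJL}a_L .
\label{split}
\ee
The tensor part $t$ is traceless and has no totally antisymmetric component. Its halves $t^+$ and $t^-$ transform in the representations
$(\frac32,\frac12)$ and $(\frac12,\frac32)$. The star, acting on the last two indices, maps $(t,v,a)$ to $(\star t,-a,v)$, and
\be
C\cdot C'=t\cdot t'+6\,v\cdot v'-6\,a\cdot a' .
\label{prod}
\ee
The part of the curvature scalar quadratic in $C$ is $[C_I,C_J]^{IJ}=\hf t\cdot t+6(a^2-v^2)$, and that of the Holst term is
$[\star C_I,C_J]^{IJ}=\hf t\cdot\star t+12\,v\cdot a$. The terms linear in $C$ are total derivatives.
The matter couples to $C$ through the spin current
\be
\sigma^{KIJ}=-\frac i2\,\Phi^\dagger\left(\Gamma^K\Sigma^{IJ}-\Sigma^{IJ\dagger}\Gamma^K\right)\Phi ,
\label{spin}
\ee
whose parts in the decomposition \eqref{split} we call $(T,U,J)$, and through the term
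$-\hf\CD_I(\Phi^\dagger\Delta^I\Phi)$. Up to a divergence, the latter equals $-\frac32v_I\Phi^\dagger\Delta^I\Phi$.
Setting $W^I=U^I+\hf\Phi^\dagger\Delta^I\Phi$, one finds that the whole dependence on $C$ is
\be
\CL_C=\frac{1}{16\pi G}\Big[\hf\,t\cdot(1-b\star)t+6\left(a^2-v^2-2b\,v\cdot a\right)\Big]
-\hf\,t\cdot T-3\,v\cdot W+3\,a\cdot J .
\ee
It is stationary at
\be
t=8\pi G\,\frac{(1+b\star)T}{1+b^2},\qquad
v=-4\pi G\,\frac{W-bJ}{1+b^2},\qquad
a=-4\pi G\,\frac{J+bW}{1+b^2}.
\ee
The effective theory is therefore the torsion-free one, which contains neither $\beta$ nor $\Delta$, supplemented by the interaction
\be
\CL_{\rm int}=-6\pi G\left(J^2-Y^2\right)
-2\pi G\left(\frac{T^+\cdot T^+}{1-ib}+\frac{T^-\cdot T^-}{1+ib}\right),
\qquad
Y=\frac{W-bJ}{\sqrt{1+b^2}}.
\label{int}
\ee

The currents $U$ and $J$ are themselves given by Hermitian covariant matrices. Hence $Y^I=\Phi^\dagger\hat\Delta^I\Phi$,
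where for each $\beta$ the map $\Delta\mapsto\hat\Delta$ is an affine bijection of the space of non-minimal couplings.
If $\hat\Delta$ is taken as the independent parameter, the first term of \eqref{int} does not contain $\beta$.
For a Dirac field, where $T=0$ and $J$ is half of the axial current, this is the result of \cite{Alex}.
The question is thus decided by the second term, which does not depend on $\Delta$ at all.

Let us find when this term vanishes. We write $\Sigma^{ij}=i\eps_{ijk}S_k$ and $\Sigma^{j0}=B_j$, where the rotation and boost generators
$S=S^L+S^R$ and $B=S^L-S^R$ are Hermitian. By \eqref{cov}, $\sigma^{KIJ}$ differs from $-i\Phi^\dagger\Gamma^K\Sigma^{IJ}\Phi$ by a trace.
So $T^+$ is, up to a constant, the part of $\Phi^\dagger\Gamma S^L\Phi$ with left spin $\frac32$, and $T^-$ is the analogous part of $\Phi^\dagger\Gamma S^R\Phi$.

A non-zero block of $\Gamma$ joins an irreducible component $(j_L,j_R)$ of $\Phi$ to a component $(j'_L,j'_R)$ of $\Phi^\dagger$, with
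$|j_L-j'_L|=|j_R-j'_R|=\hf$. It is proportional to a product of two Clebsch--Gordan coefficients for the addition of spin $\hf$,
and these are non-zero whenever the weights are in range. If $j_L+j'_L=\hf$, the block cannot produce left spin $\frac32$.
Otherwise $j_L+j_L'\ge\frac32$ and $j_L\ge\hf$. Then $S^L_+$, followed by the component of $\Gamma$ which raises the left weight by $\hf$,
takes the weight $-j_L$ to $-j_L+\frac32\le j'_L$ with a non-zero coefficient, and the block contributes to $T^+$.
The same holds for $j_R$ and $T^-$. Different blocks contain different fields and cannot cancel.
Therefore $T\equiv0$ exactly when every non-zero block has $j_L+j'_L=j_R+j'_R=\hf$. This leaves two kinds of blocks,
\be
(\hf,0)\leftrightarrow(0,\hf),\qquad\qquad (0,0)\leftrightarrow(\hf,\hf),
\label{blocks}
\ee
which are the Weyl kinetic term and the first order kinetic term $\pi^{I\dagger}\CD_I\phi$ of a scalar.

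If $T\not\equiv0$, take two copies $\Phi_1$, $\Phi_2$ of the multiplet with separately conserved particle numbers.
Among the terms of \eqref{int} containing both, keep those which transform as $(\frac32,\frac12)$ when the Lorentz group acts on $\Phi_1$ alone.
They sum to $-4\pi G\,T_1^+\cdot T_2^+/(1-ib)$, which is non-zero and determines $b$. We have obtained our first result.

\medskip
\noindent{\it If $\Gamma$ consists of the blocks \eqref{blocks}, with any number of flavors and any mixing, then $\beta$ is absorbed into the
non-minimal couplings and is not measurable. For every other $\Gamma$, the effective action of two copies of the multiplet determines $\beta$.}
\medskip

The second half of this statement is not yet a measurement. The term containing $\beta$ might vanish on shell,
and for a single field it might be imitated by $Y^2$ through Fierz identities. To exclude both possibilities we compute an amplitude.

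Consider a particle of mass $m>0$ and spin $s\ge\hf$. At rest it is described by wave functions $u_\lambda$, $\lambda=-s,\dots,s$,
which form a multiplet of $S$ and obey
\be
m\Gamma^0u_\lambda=Mu_\lambda,\qquad u^\dagger_{\lambda'}\Gamma^0u_\lambda=2m\,\delta_{\lambda'\lambda}.
\label{rest}
\ee
At rapidity $\vec\chi$ the wave function is $e^{\vec\chi\cdot\vec B}u_\lambda$.
For a matrix $O$, or the bilinear $\Phi^\dagger O\Phi$, let $\langle O\rangle$ be the matrix $u^\dagger_{\lambda'}Ou_\lambda/2m$ in spin space,
and let $s_k$ be the usual spin matrices. The conditions \eqref{cov} give
\be
\{B_j,\Gamma^0\}=\Gamma^j,\qquad \{B_j,\Gamma^k\}=\delta_{jk}\Gamma^0,\qquad \{B_j,M\}=0 .
\label{boost}
\ee
It follows that $\langle\Gamma^k\rangle=\langle\{B_k,M\}\rangle/m=0$. Since $\sigma^{Kij}$ is given by the matrix $\hf\eps_{ijl}\{\Gamma^K,S_l\}$
and $S$ preserves the multiplet, we get
\be
\langle\sigma^{0ij}\rangle=\eps_{ijl}s_l,\qquad \langle\sigma^{kij}\rangle=0 .
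\label{sigrot}
\ee
The remaining components $\sigma^{Kj0}$ are given by $-\frac i2[\Gamma^K,B_j]$. By \eqref{boost},
\be
[\Gamma^k,B_j]+[\Gamma^j,B_k]=[\Gamma^0,\{B_j,B_k\}].
\ee
Between the states \eqref{rest} we may replace $\Gamma^0$ in the last commutator by $M/m$, which commutes with $B_jB_k$.
Thus $\langle\sigma^{kj0}\rangle$ is antisymmetric in $k,j$, and the Wigner--Eckart theorem leaves only two real constants,
\be
\langle\sigma^{kj0}\rangle=\frac g2\,\eps_{kjl}s_l,\qquad \langle\sigma^{0j0}\rangle=d\,s_j .
\label{sigboost}
\ee
To identify them, take the current $\Phi^\dagger\Gamma^K\Phi$ between the momenta $-\vec q/2$ and $\vec q/2$. To first order in $\vec q$ it equals
$2m\big(\delta^K_0-iq_j\langle\sigma^{Kj0}\rangle/m\big)$. So $g$ is the gyromagnetic ratio which the particle acquires under minimal coupling to
electromagnetism, and $d$ measures its electric dipole moment.

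Let $n^K$ be the four-velocity and $F^{IJ}$ the spin bivector, which at rest has $F^{ij}=\eps_{ijl}s_l$, $F^{j0}=0$ and $\star F^{j0}=s_j$.
Equations \eqref{sigrot} and \eqref{sigboost} say that $\langle\sigma^{KIJ}\rangle$ is a totally antisymmetric tensor plus
$n^K\big[(1-\frac g2)F^{IJ}+d\star F^{IJ}\big]$. Denoting the tensor part by $[\,\cdot\,]_t$, we conclude that for any wave equation
\be
\langle T^+\rangle=\kappa\,[\,nF^+]_t,\qquad
\langle T^-\rangle=\bar\kappa\,[\,nF^-]_t,\qquad
\kappa=1-\frac g2+id .
\label{kappa}
\ee

We shall say that the particle is of {\it Fierz--Pauli type} if $u_\lambda$ has components only in representations with
$j_L+j_R=s$ and $|j_L-j_R|\le1$. This holds for the Dirac, Proca and Rarita--Schwinger fields.
It also holds, for every $s$, for the first order Lagrangians of Singh and Hagen \cite{SH}. On their free solutions only the
$\gamma$-traceless tensor-spinor, or the symmetric traceless tensor and its curl, are non-zero.

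For such a particle $g$ is easily found. Put $B_+=B_1+iB_2$ and $\Gamma^-=\Gamma^1-i\Gamma^2$.
No representation involved has a state with $S_3=s+1$, so $B_+u_s=0$. By \eqref{boost},
$[\Gamma^-,B_+]=2\Gamma^-B_+-2\Gamma^0$, whose diagonal element in the state $u_s$ is therefore $-2$.
By \eqref{sigboost} the same element is $-2gs$. Hence $g=1/s$, the value conjectured by Belinfante \cite{Bel} and derived in \cite{HH,SH}, and
\be
{\rm Re}\,\kappa=1-\frac1{2s}.
\label{FP}
\ee
This agrees with the factor found in \cite{Seitz,Spinosa,HNS,HOP}. If the free Lagrangian and the multiplet are invariant under parity,
as in the examples above, then $d=0$, because $\sigma^{0j0}$ is a polar vector.

We now turn to the elastic process $12\to34$. Its tree amplitude is that of the torsion-free theory, which is the same for all $(\beta,\Delta)$,
plus the contribution $\CA$ of the vertex \eqref{int}. The latter is regular in the forward direction, although graviton exchange is not.
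It consists of the direct term
\be
\CA_{\rm dir}=-12\pi G\left(J_{31}\cdot J_{42}-Y_{31}\cdot Y_{42}\right)
-4\pi G\left(\frac{T^+_{31}\cdot T^+_{42}}{1-ib}+\frac{T^-_{31}\cdot T^-_{42}}{1+ib}\right)
\label{dir}
\ee
and the exchange term, obtained by $3\leftrightarrow4$ with the sign required by statistics.
The subscripts label the wave functions inserted into each bilinear.

We take $p_3=p_1$ and $p_4=p_2$ along the $z$ axis, with particle 2 moving at rapidity $\chi$ relative to particle 1, and flip both spins:
\be
\lambda_3=\lambda_1-1,\qquad\lambda_4=\lambda_2+1 .
\ee
Any vector appearing in \eqref{dir} then carries one unit of angular momentum about $z$. It is transverse and is unchanged by boosts along $z$,
so the product of two such vectors does not depend on $\chi$. This applies to $J$, to the unknown $Y$,
and to the vector parts which, according to \eqref{prod}, distinguish $[\,nF^\pm]_t$ from $nF^\pm$.
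It remains to compute $(n_1\cdot n_2)\,F_1^\pm\cdot F_2^\pm$.

We have $n_1\cdot n_2=-\cosh\chi$ and $F_1^\pm\cdot F_2^\pm=-4F_1^{\pm j0}F_2^{\pm j0}$. At rest $F^{\pm j0}=\mp\frac i2s_j$,
and the boost multiplies $F_2^{\pm10}+iF_2^{\pm20}$ by $e^{\mp\chi}$. Hence
\be
F_1^\pm\cdot F_2^\pm=\hf\,r\,e^{\mp\chi},\qquad
r=(s_-)_{\lambda_3\lambda_1}(s_+)_{\lambda_4\lambda_2}>0 ,
\ee
where $s_\pm$ are the ladder matrices. Inserting \eqref{kappa} into \eqref{dir}, with a factor $2m$ for each particle, we find
\be
\CA_{\rm dir}=4\pi G\,m_1m_2\,r\left(\bar\kappa_1\bar\kappa_2\,\frac{\beta}{\beta+i}\,e^{2\chi}
+\kappa_1\kappa_2\,\frac{\beta}{\beta-i}\,e^{-2\chi}\right)+{\rm const}.
\label{ampl}
\ee
All dependence on $\Delta$ is in the constant. For two species with separately conserved particle numbers there is no exchange term.
Thus \eqref{ampl} determines $\beta$ for any spins and any wave equations with $\kappa_1\kappa_2\ne0$.

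For a single species we choose the spin states so that the exchange term does not contribute to the coefficient of $e^{2\chi}$.
If $s\ge2$, take $(\lambda_1,\lambda_2)=(s,-s)$. In the exchange term one bilinear has to turn $\lambda_1=s$ into $\lambda_4=1-s$,
and so must carry $2s-1\ge3$ units of angular momentum. But $J$ and $Y$ carry at most one unit and $T$ at most two. The exchange term vanishes.

If $s=1$ or $s=\frac32$ and the particle is of Fierz--Pauli type, take $(\lambda_1,\lambda_2)=(s,s-1)$.
Then $\lambda_4=\lambda_1$ and $\lambda_3=\lambda_2$, so both bilinears of the exchange term carry zero angular momentum.
In the representations $(\hf,\hf)$, $(\frac32,\hf)$ and $(\hf,\frac32)$ such components have the weights $(\pm\hf,\mp\hf)$.
They are therefore spanned by matrices $O$ with $B_3O+OB_3=\pm O$.
Go to the frame where the rapidities are $\mp\chi/2$, and expand the rest wave functions in eigenvectors of $B_3$.
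Two eigenvectors with eigenvalues $w$ and $w'$ contribute to a matrix element of $O$ only if $w+w'=\pm1$,
and their contribution is at most of order $e^{|w-w'|\chi/2}$. There are two cases.
\begin{itemize}
\item For $s=1$ the representations are $(1,0)$, $(\hf,\hf)$ and $(0,1)$, so $w,w'\in\{0,\pm1\}$ and $|w-w'|=1$.
Each of the two bilinears is $O(e^{\chi/2})$.
\item For $s=\frac32$ they are $(1,\hf)$ and $(\hf,1)$. For $\lambda=\frac32$ one has $w,w'\in\{\pm\hf\}$, so $w=w'$ and this bilinear is $O(1)$.
For $\lambda=\hf$ one has $w,w'\in\{\pm\hf,\pm\frac32\}$, so $|w-w'|\le2$ and this bilinear is $O(e^\chi)$.
\end{itemize}
In both cases the exchange term is $O(e^\chi)$, whatever $\Delta$ is.

With either choice of spin states $r=2s$. Moreover, $\CA$ is a finite sum of exponentials in $\chi$, so each of its coefficients is fixed
by the values on any interval of energies. No high energy limit has to be taken. This gives our main result.

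\medskip
\noindent{\it Suppose that the action \eqref{matter} describes a massive particle of spin $s\ge1$ of Fierz--Pauli type,
or one of spin $s\ge2$ with any wave equation for which $(g,d)\ne(2,0)$. Then $\kappa\ne0$ and, for all values of the non-minimal couplings,
the coefficient of $e^{2\chi}$ in the above amplitude for two such particles is}
\be
\CA_2=8\pi G\,m^2s\,\bar\kappa^2\,\frac{\beta}{\beta+i}.
\label{main}
\ee
{\it Since $\beta\mapsto\beta/(\beta+i)$ is injective, the Immirzi parameter is measurable.
For a parity invariant free field of Fierz--Pauli type,}
\be
\CA_2=2\pi G\,m^2\,\frac{(2s-1)^2}{s}\,\frac{\beta}{\beta+i},
\qquad\qquad
\beta=-\frac{{\rm Re}\,\CA_2}{{\rm Im}\,\CA_2}.
\label{phase}
\ee
\medskip

Together with the first result, this settles the question for all theories \eqref{matter} built from Klein--Gordon, Weyl, Dirac, Proca,
Rarita--Schwinger and Singh--Hagen fields: $\beta$ is unmeasurable if and only if no spin exceeds $\hf$.
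The Dirac particle hides it because it has $g=2$ and $d=0$.

The second relation in \eqref{phase} involves neither $G$ nor the mass or the spin. Its origin is seen by adding to \eqref{ampl} the opposite spin flip.
For real $\kappa_1,\kappa_2$ the $\chi$-dependent part of the two together is
\be
16\pi G\,m_1m_2\,\kappa_1\kappa_2\,\frac{\beta}{1+\beta^2}
\Big[\beta\cosh2\chi\;\vec s_{1\perp}\cdot\vec s_{2\perp}+\sinh2\chi\;(\vec s_1\times\vec s_2)_z\Big].
\ee
Thus $\beta$ is the ratio of the strengths of two spin-spin contact forces, the second of which violates parity and time reversal.

The derivation used nothing about $J$ and $Y$ except that they are bilinear vector currents. Hence \eqref{main} remains valid if one adds
arbitrary couplings of $v$ and $a$ to such currents, as well as arbitrary terms $v^2$, $a^2$ and $v\cdot a$ as in \cite{DTV,KSSZ},
provided $v$ and $a$ can still be eliminated. To hide $\beta$ one has to modify the tensor sector by hand,
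either by an independent term quadratic in $t$ or by an explicit coupling to $t$, such as the replacement of $T$ by $(1-b\star)^{1/2}T$.

Fields treated as differential forms also lie outside \eqref{matter}. The gravitino one-form has an explicit coupling to the torsion
when it is written in Lorentz components, so there is no conflict with \cite{Kaul}. Gauge bosons, including $W$ and $Z$, do not couple to $\omega$.
We have not treated real or Majorana fields, for which an annihilation term must be added, nor higher spin equations tuned to $\kappa=0$.
Finally, the higher spin fields are understood as effective ones, and the effect is of order $G$.
The measurement is thus one of principle, as in \cite{PR}, but unlike that one it is not spoiled by the ambiguity of the coupling procedure.

\end{document}
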